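\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\ep{\varepsilon}
\newcommand\ii{{\rm i}}
\newcommand\ee{{\rm e}}
\newcommand\Ah{A^{\rm hom}}
\def\phi{\varphi}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]

\begin{document}

\title{A short proof of the resolvent estimate for high-contrast periodic elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the order $O(\ep)$ operator-norm estimate of Cherednichenko and Cooper for the resolvents of $\ep$-periodic elliptic operators in ${\mathbb R}^d$ whose coefficients are of order one in a connected matrix and of order $\ep^2$ in the inclusions. The proof is a single energy estimate for the first-order approximation, the same for all values of the quasimomentum. The coefficients are only assumed bounded and measurable, and the uniformly elliptic case is included. We also show that two conventions used implicitly in the original proof, a centred dual cell and an extension property of the matrix, cannot be omitted.
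\end{abstract}

\section{Introduction}

This article concerns error estimates in the homogenisation of periodic composites. For uniformly elliptic operators $-{\rm div}\bigl(A(x/\ep)\nabla\bigr)$ the classical theory is presented in \cite{BLP}, \cite{JKO}. Their resolvents converge in the operator norm of $L^2({\mathbb R}^d)$ at the rate $O(\ep).$ This was shown in \cite{BS} by spectral perturbation theory, and in \cite{ZP} by estimating the residual of a first-order approximation.

In the ``double-porosity'' model the coefficients are of order $\ep^2$ on a periodic set of inclusions, and the limit problem retains two scales, see \cite{Allaire}, \cite{Zhikov2000}. An approximation of the resolvent with an operator-norm error of order $O(\ep)$ was found by Cherednichenko and Cooper \cite[Theorem 4.1]{CC}. After the Bloch decomposition, the difficulty is that the coercivity constant of the stiff part of the operator degenerates as the quasimomentum tends to zero. The proof in \cite{CC} therefore uses different three-term expansions in two regions of quasimomenta. It requires a solvability theory for degenerate cell problems, bounds for two second-order correctors, one of them singular, and a comparison of two homogenised operators.

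Estimates of the same kind, with other approximating operators, have since been obtained in three ways. The work \cite{CEK} analyses Dirichlet-to-Neumann maps, under regularity assumptions on the data. The abstract theory of \cite{CKS}, developed further in \cite{CK}, splits the energy space along the kernels of the stiff forms and, under spectral gap conditions, constructs and then linearises a corrector operator that depends on the quasimomentum. It also yields energy and spectral estimates. The work \cite{BDG} covers random media and replaces the Bloch decomposition by an argument with flux correctors; Remark 1.7(b) there states an order $O(\ep)$ estimate in terms of a coupled system in ${\mathbb R}^d.$ Each of these works goes beyond \cite{CC} in directions that we do not pursue.

Our aim is to show that the theorem of \cite{CC} needs none of these constructions. We substitute the usual first-order approximation into the fibre equation. Up to terms with an explicit factor $\ep,$ the residual is a functional of the form
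\[
\phi\mapsto\int_Q g\,\overline{\phi}+\int_Q G\cdot\overline{(\nabla+\ii\ep\theta)\phi},
\]
where $Q$ is the period cell, $\ep\theta$ is the quasimomentum, and $g,$ $G$ are of order one. The homogenised problem consists of two equations. The first says that $g$ has zero mean, and the second says that the functional vanishes on functions supported in the inclusion. Any functional with these two properties is controlled by the values of $(\nabla+\ii\ep\theta)\phi$ in the stiff component alone (Lemma \ref{key}), and these are of order $\ep$ when $\phi$ has unit energy. The stiff operator is never inverted at a non-zero quasimomentum, so its degeneration plays no role.

The ingredients are known. The first-order approximation is classical and forms the first two terms of the expansion in \cite{CC}. Estimating its residual is the strategy of \cite{ZP}. Lemma \ref{key} is an elementary substitute for Lemmas 6.1 and 6.5 of \cite{CC}, which also use extension into the inclusion and treat constants separately. The uniform Poincar\'e inequality (\ref{poincare}) is the key assumption of \cite{CD}, where it is combined with a second-order corrector for problems without contrast. Our contribution is the way these ingredients are put together, which removes second-order correctors, flux correctors, orthogonal splittings and the division into regions.

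Sections \ref{setup}--\ref{result} contain the setting and the statement of the theorem. Section \ref{aux} contains three short lemmas, from which the theorem is deduced in Section \ref{mainproof}. In Section \ref{examples}, which is not needed for the proof, we explain by two examples why the dual cell must be centred and why a geometric assumption is required.

\section{Problem setup}
\label{setup}

Let the cell $Q:=[0,1)^d$ be, up to a null set, the union of disjoint open sets $Q_1$ (stiff) and $Q_0$ (soft, possibly empty), with $\overline{Q}_0\subset(0,1)^d.$ Let $A_0,$ $A_1$ be measurable $Q$-periodic real symmetric matrix functions such that, for some $\nu,\Lambda>0,$
\[
\vert A_0\vert,\vert A_1\vert\le\Lambda,\qquad A_0\ge\nu I\ \text{ on }Q,\qquad A_1\ge\nu I\ \text{ on }Q_1,\qquad A_1=0\ \text{ on }Q_0.
\]
For $\ep>0$ we denote by ${\mathcal A}^\ep$ the non-negative self-adjoint operator in $L^2({\mathbb R}^d)$ with the form
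\begin{equation}
\label{form}
\int_{{\mathbb R}^d}\bigl(A_1+\ep^2A_0\bigr)\Bigl(\frac{x}{\ep}\Bigr)\nabla u\cdot\overline{\nabla\phi}\,{\rm d}x,\qquad u,\phi\in H^1({\mathbb R}^d).
\end{equation}

We write $(\cdot,\cdot)$ and $\Vert\cdot\Vert$ for the inner product and the norm of scalar or vector functions in $L^2(Q),$ and $H^1_\#(Q)$ for the periodic Sobolev space. Elements of $H^1_0(Q_0)$ are extended by zero to $Q,$ so that $H^1_0(Q_0)\subset H^1_\#(Q).$

The geometry enters only through the standard extension property, which we assume throughout: there is $K>0$ such that
\begin{equation}
\label{ext}
\forall u\in H^1(Q)\quad\exists\,w\in H^1_0(Q_0):\qquad\bigl\Vert\nabla(u-w)\bigr\Vert\le K\Vert\nabla u\Vert_{L^2(Q_1)}.
\end{equation}
This property is invoked in the proof of \cite[Lemma 6.1]{CC}, with a reference to \cite[Section 3.1]{JKO}.\footnote{There it is applied to periodic and quasiperiodic $u.$ For $d\ge2$ the periodic case implies (\ref{ext}). Indeed, subtract from $u$ its mean over a thin collar of $\partial Q$ in $Q\setminus\overline{Q}_0,$ cut the result off inside the collar, and use the Poincar\'e inequality on the collar. For $d=1$ the connectedness of the periodic stiff set, required in \cite{CC}, forces $Q_0=\emptyset.$} It is trivial for $Q_0=\emptyset.$ It also holds whenever $Q_0$ has Lipschitz boundary and $Q_1=(0,1)^d\setminus\overline{Q}_0$ is connected. In that case one may assume that $u$ has zero mean over $Q_1,$ take for $u-w$ the image of $u\vert_{Q_1}$ under a bounded extension operator $H^1(Q_1)\to H^1(Q),$ and use the Poincar\'e inequality on $Q_1.$

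In Sections \ref{bloch}--\ref{mainproof} the letter $C$ stands for constants that depend only on $d,$ $\nu,$ $\Lambda$ and $K.$

\section{Bloch decomposition}
\label{bloch}

The dual cell is $Q':=[-\pi,\pi)^d.$\footnote{In \cite{CC} it is written as $[0,2\pi)^d.$ However, the proof of Lemma 6.1 there takes $\vert\varkappa\vert^2$ to be the lowest eigenvalue of the $\varkappa$-quasiperiodic Laplacian, which requires $\varkappa\in[-\pi,\pi]^d.$ The theorem has to be read with the centred cell, see Section \ref{corner}. This is also the convention of the later works \cite{CD}, \cite{CKS}.} For $\ep>0$ and $\theta\in\ep^{-1}Q'$ we abbreviate
\[
D:=\nabla+\ii\ep\theta
\]
and equip $H^1_\#(Q)$ with the energy inner product and norm
\[
[u,\phi]:=\ep^{-2}(A_1Du,D\phi)+(A_0Du,D\phi)+(u,\phi),\qquad\Vert\phi\Vert_{\ep,\theta}:=[\phi,\phi]^{1/2}.
\]
By ellipticity and the bound $\vert\ep\theta\vert\le\pi\sqrt d,$ one has
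\begin{equation}
\label{coercive}
\Vert\phi\Vert_{H^1(Q)}+\Vert D\phi\Vert+\ep^{-1}\Vert D\phi\Vert_{L^2(Q_1)}\le C\Vert\phi\Vert_{\ep,\theta}.
\end{equation}
Let ${\mathcal B}_{\ep,\theta}+I$ be the self-adjoint operator in $L^2(Q)$ with the form $[\cdot,\cdot].$ Thus $u=({\mathcal B}_{\ep,\theta}+I)^{-1}F$ is the element of $H^1_\#(Q)$ for which
\begin{equation}
\label{fibre}
[u,\phi]=(F,\phi)\qquad\forall\phi\in H^1_\#(Q).
\end{equation}
We recall the standard reduction to these problems. The scaled Gelfand transform is defined for $f\in C_0^\infty({\mathbb R}^d)$ by
\[
({\mathcal U}_\ep f)(\theta,y):=(2\pi)^{-d/2}\ep^d\sum_{n\in{\mathbb Z}^d}f\bigl(\ep(y+n)\bigr)\ee^{-\ii\ep\theta\cdot(y+n)},\qquad\theta\in\ep^{-1}Q',\ y\in Q.
\]

\begin{lemma}
\label{gelfand}
The map ${\mathcal U}_\ep$ extends to a unitary operator from $L^2({\mathbb R}^d)$ onto $L^2(\ep^{-1}Q'\times Q),$ and
\[
({\mathcal A}^\ep+I)^{-1}={\mathcal U}_\ep^{-1}\int_{\ep^{-1}Q'}^\oplus({\mathcal B}_{\ep,\theta}+I)^{-1}\,{\rm d}\theta\ {\mathcal U}_\ep.
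\]
\end{lemma}

\begin{proof}
The $n$-th Fourier coefficient of $({\mathcal U}_\ep f)(\theta,\cdot)$ is $\widehat f(\theta+2\pi n/\ep),$ where $\widehat f$ is the unitary Fourier transform of $f.$ By Plancherel's theorem ${\mathcal U}_\ep$ is unitary, maps $H^1({\mathbb R}^d)$ onto $L^2\bigl(\ep^{-1}Q';H^1_\#(Q)\bigr),$ and turns $\nabla$ into $\ep^{-1}D.$ By its definition it turns multiplication by $A_j(x/\ep)$ into multiplication by $A_j(y).$ Hence it carries the form (\ref{form}) into the integral over $\theta$ of the forms of ${\mathcal B}_{\ep,\theta}.$
\end{proof}

\section{The homogenised operator and the main result}
\label{result}

The following objects are those of \cite[Section 4]{CC}. The homogenised matrix is given by
\begin{equation}
\label{Ahom}
\Ah\theta\cdot\theta:=\inf_{N\in H^1_\#(Q)}\bigl(A_1(\theta+\nabla N),\theta+\nabla N\bigr),\qquad\theta\in{\mathbb R}^d.
\end{equation}
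Let ${\mathcal L}\subset L^2(Q)$ be the subspace of functions that are constant on $Q_1,$ and let ${\mathcal P}_{\rm f}$ be the orthogonal projection onto it. The bijection ${\mathcal I}:{\mathbb C}\times L^2(Q_0)\to{\mathcal L},$ ${\mathcal I}(c,v):=c+v,$ transfers the inner product of ${\mathcal L}$ to ${\mathbb C}\times L^2(Q_0).$ In this Hilbert space, ${\mathcal B}^{\rm hom}_{\ep,\theta}$ is the self-adjoint operator with the form
\[
{\mathfrak b}^{\rm hom}_{\ep,\theta}\bigl((c,v),(m,w)\bigr):=\Ah\theta\cdot\theta\,c\,\overline m+(A_0Dv,Dw)
\]
on the domain ${\mathbb C}\times H^1_0(Q_0).$ We set
\[
{\mathcal R}_{\ep,\theta}:={\mathcal I}\bigl({\mathcal B}^{\rm hom}_{\ep,\theta}+I\bigr)^{-1}{\mathcal I}^{-1}{\mathcal P}_{\rm f}.
\]
Testing separately with the pairs $(1,0)$ and $(0,w),$ we see that ${\mathcal R}_{\ep,\theta}F$ is the function $u_0=c+v,$ where $c\in{\mathbb C}$ and $v\in H^1_0(Q_0)$ satisfy
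\begin{align}
c\,\Ah\theta\cdot\theta&=\int_Q(F-u_0),\label{hom1}\\
(A_0Dv,Dw)&=(F-u_0,w)\qquad\forall w\in H^1_0(Q_0).\label{hom2}
\end{align}

\begin{theorem}[Cherednichenko and Cooper]
\label{main}
Let
\[
{\mathcal R}^\ep:={\mathcal U}_\ep^{-1}\int_{\ep^{-1}Q'}^\oplus{\mathcal R}_{\ep,\theta}\,{\rm d}\theta\ {\mathcal U}_\ep.
\]
There is a constant $C=C(d,\nu,\Lambda,K)$ such that for all $\ep>0$
\begin{equation}
\label{mainest}
\bigl\Vert({\mathcal A}^\ep+I)^{-1}-{\mathcal R}^\ep\bigr\Vert_{L^2({\mathbb R}^d)\to L^2({\mathbb R}^d)}\le C\ep.
\end{equation}
\end{theorem}

\section{Auxiliary statements}
\label{aux}

\subsection{The cell problem}

\begin{lemma}
\label{cell}
For each $\theta\in{\mathbb R}^d$ there is $N\in H^1_\#(Q)$ with $\Vert N\Vert_{H^1(Q)}\le C\vert\theta\vert$ whose flux $p:=A_1(\theta+\nabla N)$ satisfies
\begin{equation}
\label{flux}
(p,\nabla\phi)=0\quad\forall\phi\in H^1_\#(Q),\qquad\qquad\int_Qp\cdot\theta=\Ah\theta\cdot\theta\ge\nu K^{-2}\vert\theta\vert^2.
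\end{equation}
\end{lemma}

\begin{proof}
The functional $J(N)$ minimised in (\ref{Ahom}) does not change when a constant or an element of $H^1_0(Q_0)$ is subtracted from $N.$ Given a minimising sequence $N_j,$ we may therefore assume, by (\ref{ext}) applied to $\theta\cdot y+N_j,$ that $\int_QN_j=0$ and
\[
\vert\theta\vert^2+\Vert\nabla N_j\Vert^2=\Vert\theta+\nabla N_j\Vert^2\le K^2\nu^{-1}J(N_j).
\]
Since $J(N_j)\to\Ah\theta\cdot\theta\le\Lambda\vert\theta\vert^2,$ we obtain the lower bound in (\ref{flux}), and a subsequence converges weakly to some $N$ with $\Vert N\Vert_{H^1(Q)}\le C\vert\theta\vert.$ By weak lower semicontinuity $N$ is a minimiser. The first identity in (\ref{flux}) is its Euler--Lagrange equation, and it gives $\int_Qp\cdot\theta=(p,\theta+\nabla N)=J(N).$
\end{proof}

\subsection{Uniform estimates}

In both lemmas below, $\ep>0$ and $\theta\in\ep^{-1}Q'$ are arbitrary.

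\begin{lemma}
\label{apriori}
For $F\in L^2(Q)$ the solution $u_0=c+v$ of (\ref{hom1})--(\ref{hom2}) satisfies
\[
\Vert u_0\Vert+\Vert Dv\Vert+\vert\theta\vert\vert c\vert+\vert\theta\vert^2\vert c\vert\le C\Vert F\Vert.
\]
\end{lemma}

\begin{proof}
Multiplying (\ref{hom1}) by $\overline c$ and adding (\ref{hom2}) with $w=v$ yields
\[
\Ah\theta\cdot\theta\,\vert c\vert^2+(A_0Dv,Dv)+\Vert u_0\Vert^2=(F,u_0).
\]
In view of the lower bound in (\ref{flux}), this controls the first three terms. The fourth is then controlled by (\ref{hom1}).
\end{proof}

\begin{lemma}
\label{key}
Let $g\in L^2(Q),$ $G\in L^2(Q)^d,$ and $\ell(\phi):=(g,\phi)+(G,D\phi).$ If $\int_Qg=0$ and $\ell$ vanishes on $H^1_0(Q_0),$ then
\[
\vert\ell(\phi)\vert\le K\bigl(\pi^{-1}\Vert g\Vert+\Vert G\Vert\bigr)\Vert D\phi\Vert_{L^2(Q_1)}\qquad\forall\phi\in H^1_\#(Q).
\]
\end{lemma}

\begin{proof}
Let $w$ be given by (\ref{ext}) for $u=\ee^{\ii\ep\theta\cdot y}\phi,$ and set $\psi:=\phi-\ee^{-\ii\ep\theta\cdot y}w.$ Then $\phi-\psi\in H^1_0(Q_0),$ so $\psi$ is periodic, and
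\[
\Vert D\psi\Vert=\bigl\Vert\nabla(u-w)\bigr\Vert\le K\Vert D\phi\Vert_{L^2(Q_1)}.
\]
As $\ep\theta\in[-\pi,\pi)^d,$ one has $\vert2\pi n+\ep\theta\vert\ge\pi$ for all $n\in{\mathbb Z}^d\setminus\{0\}.$ In terms of the Fourier coefficients $\psi_n$ of $\psi,$ it follows that
\begin{equation}
\label{poincare}
\pi^2\Vert\psi-\psi_0\Vert^2\le\sum_{n\in{\mathbb Z}^d}\vert2\pi n+\ep\theta\vert^2\vert\psi_n\vert^2=\Vert D\psi\Vert^2.
\end{equation}
The two assumptions give $\ell(\phi)=\ell(\psi)=(g,\psi-\psi_0)+(G,D\psi),$ and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Proof of the main result}
\label{mainproof}

By Lemma \ref{gelfand}, the left-hand side of (\ref{mainest}) is the essential supremum over $\theta\in\ep^{-1}Q'$ of
\[
\delta(\ep,\theta):=\bigl\Vert({\mathcal B}_{\ep,\theta}+I)^{-1}-{\mathcal R}_{\ep,\theta}\bigr\Vert_{L^2(Q)\to L^2(Q)}.
\]
Theorem \ref{main} is therefore contained in the second estimate of the following statement.

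\begin{theorem}
\label{fibretheorem}
Let $\ep>0,$ $\theta\in\ep^{-1}Q'$ and $F\in L^2(Q).$ Let $u$ solve (\ref{fibre}), let $u_0=c+v$ solve (\ref{hom1})--(\ref{hom2}), and set $U:=u_0+\ii\ep cN,$ with $N$ from Lemma \ref{cell}. Then
\[
\Vert u-U\Vert_{\ep,\theta}\le C\ep\Vert F\Vert,\qquad\qquad\Vert u-u_0\Vert_{H^1(Q)}\le C\ep\Vert F\Vert.
\]
\end{theorem}

\begin{proof}
Since $A_1Dv=0,$ we have
\[
DU=Dv+\ii\ep c\,(\theta+DN),\qquad A_1DU=\ii\ep c\,p-\ep^2cNA_1\theta.
\]
Let $\phi\in H^1_\#(Q).$ By (\ref{flux}) one has $(p,D\phi)=-\ii\ep(p\cdot\theta,\phi),$ and so
\[
\ep^{-2}(A_1DU,D\phi)=(c\,p\cdot\theta,\phi)-(cNA_1\theta,D\phi).
\]
Subtracting $[U,\phi]$ from (\ref{fibre}) now gives the identity
\begin{equation}
\label{residual}
[u-U,\phi]=\underbrace{(g,\phi)+(G,D\phi)}_{\ell(\phi)}-\ii\ep c\Bigl\{\bigl(A_0(\theta+DN),D\phi\bigr)+(N,\phi)\Bigr\},
\end{equation}
where
\[
g:=F-u_0-c\,p\cdot\theta,\qquad G:=cNA_1\theta-A_0Dv.
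\]
By Lemma \ref{cell} and the bound $\vert\ep\theta\vert\le\pi\sqrt d,$ the norms of $N,$ $p$ and $\theta+DN$ in $L^2(Q)$ do not exceed $C\vert\theta\vert.$ Hence Lemma \ref{apriori} yields
\begin{equation}
\label{sizes}
\Vert g\Vert+\Vert G\Vert+\vert c\vert\bigl(\Vert\theta+DN\Vert+\Vert N\Vert\bigr)\le C\Vert F\Vert.
\end{equation}

In view of (\ref{flux}), equation (\ref{hom1}) says that $\int_Qg=0.$ Since $p$ and $A_1$ vanish on $Q_0,$ equation (\ref{hom2}) says that $\ell$ vanishes on $H^1_0(Q_0).$ Thus Lemma \ref{key} applies, and (\ref{residual}), (\ref{sizes}), (\ref{coercive}) imply
\[
\bigl\vert[u-U,\phi]\bigr\vert\le C\Vert F\Vert\Bigl(\Vert D\phi\Vert_{L^2(Q_1)}+\ep\Vert D\phi\Vert+\ep\Vert\phi\Vert\Bigr)\le C\ep\Vert F\Vert\Vert\phi\Vert_{\ep,\theta}.
\]
The choice $\phi=u-U$ proves the first estimate. The second follows from it by (\ref{coercive}), because $\Vert U-u_0\Vert_{H^1(Q)}\le C\ep\vert\theta\vert\vert c\vert\le C\ep\Vert F\Vert.$
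\end{proof}

\section{Two examples concerning the assumptions}
\label{examples}

Both examples rest on a lower bound that requires neither (\ref{ext}) nor $\ep\theta\in Q'$: for every non-zero $\phi\in H^1_\#(Q)$ one has
\begin{equation}
\label{lower}
\delta(\ep,\theta)\ge\Vert\phi\Vert_{\ep,\theta}^{-2}\,\min_{m\in{\mathbb C}}\Vert\phi-m\Vert_{L^2(Q_1)}^2.
\end{equation}
Indeed, the minimum equals $\Vert F\Vert^2$ for $F:=\phi-{\mathcal P}_{\rm f}\phi.$ Since ${\mathcal R}_{\ep,\theta}F=0,$ the solution $u$ of (\ref{fibre}) satisfies $\Vert u\Vert_{\ep,\theta}^2=(F,u)\le\delta(\ep,\theta)\Vert F\Vert^2.$ It remains to note that $\Vert F\Vert^2=(F,\phi)\le\Vert u\Vert_{\ep,\theta}\Vert\phi\Vert_{\ep,\theta}.$

\subsection{The dual cell $[0,2\pi)^d$}
\label{corner}

Lemma \ref{gelfand} holds for any translate of $Q',$ but the operator ${\mathcal R}^\ep$ depends on the translate chosen. Suppose that it is defined using $[0,2\pi)^d.$ Take $\phi(y)=\ee^{-2\pi\ii y_1}$ and $\ep\le1.$ The points $\theta\in\ep^{-1}[0,2\pi)^d$ with $\vert\theta-2\pi\ep^{-1}e_1\vert\le1$ form a set of positive measure. For these points $\vert D\phi\vert\le\ep,$ so $\Vert\phi\Vert_{\ep,\theta}^2\le2\Lambda+1.$ As $\phi$ is not constant on $Q_1,$ it follows from (\ref{lower}) that the left-hand side of (\ref{mainest}) does not even tend to zero.

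The non-zero corners of the cell are the only obstruction. Theorem \ref{fibretheorem} remains valid when $\ep\theta$ ranges over any bounded set at a distance $\rho>0$ from $2\pi{\mathbb Z}^d\setminus\{0\},$ with $C$ depending also on that set. It suffices to replace $\pi$ by $\rho$ in the estimate of Lemma \ref{key} and on the left-hand side of (\ref{poincare}).

\subsection{A connected stiff component without the extension property}

Let $d\ge2.$ In a compact subset of $(0,1)^d$ choose disjoint closed balls with centres $z_j$ and radii $2h_j\to0,$ which accumulate at a single point outside all of them. From each shell $\{h_j<\vert y-z_j\vert<2h_j\}$ remove a thin closed radial channel of volume $\ep_j^2,$ where $0<\ep_j\le h_j^{d+3}.$ Let $Q_0$ be the union of the remaining parts of the shells. The set $Q_1:=(0,1)^d\setminus\overline{Q}_0$ is connected. Put $A_0=I$ on $Q$ and $A_1=I$ on $Q_1.$

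Let $\phi_j$ equal one for $\vert y-z_j\vert\le h_j,$ vanish for $\vert y-z_j\vert\ge2h_j,$ and be affine in $\vert y-z_j\vert$ in between. Then $\vert\nabla\phi_j\vert\le h_j^{-1},$ and within $Q_1$ this gradient is supported in the $j$-th channel. Hence $\Vert\phi_j\Vert_{\ep_j,\theta}^2\le Ch_j^{-2}$ for $\vert\theta\vert\le1,$ while the minimum in (\ref{lower}) is at least $C^{-1}h_j^d,$ with $C$ independent of $j.$ For these $\theta$ we obtain
\[
\ep_j^{-1}\delta(\ep_j,\theta)\ge C^{-2}h_j^{-1}\to\infty.
\]
Thus (\ref{mainest}) fails, and (\ref{ext}) cannot be replaced by connectedness alone.

\end{document}
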